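# Stability of least-action breathers in FPU and Klein–Gordon lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hamiltonian lattices in any dimension whose potential is even, convex, and hard. For every energy above a threshold, we prove that there exists a breather of least action, and that every such breather is spectrally stable. No parameter is assumed to be small. For the FPU $\beta$-chain and the hard quartic Klein–Gordon chain the threshold is zero, and we determine the symmetry of these breathers. In particular, the $\beta$-chain has a spectrally stable Page mode and an unstable Sievers–Takeno mode at every positive energy.

## 1. Introduction

This paper is about time-periodic solutions of the lattice equation
$$
\omega^2\ddot q=-V'(q),\qquad V(q)=\sum_{j\in\mathbb Z^d}W(q_{j+\Lambda}),\tag{1.1}
$$
in the space $\mathcal H=\ell^2(\mathbb Z^d,\mathbb R^m)$. Here $\Lambda$ is a finite subset of $\mathbb Z^d$, and $q_{j+\Lambda}$ stands for the vector $(q_{j+i})_{i\in\Lambda}$. Time has been rescaled so that an oscillation of frequency $\omega$ has period $2\pi$. The best known examples are the chains
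$$
\omega^2\ddot q_j=\phi'(q_{j+1}-q_j)-\phi'(q_j-q_{j-1})-\psi'(q_j),\qquad j\in\mathbb Z,\tag{1.2}
$$
with $\phi(x)=\frac12\phi_2x^2+\frac14\phi_4x^4$ and $\psi(x)=\frac12\psi_2x^2+\frac14\psi_4x^4$, where $\phi_2>0$ and $\psi_2\ge0$. We speak of the FPU case if $\phi_4>0=\psi_4$, and of the Klein–Gordon (KG) case if $\psi_4>0=\phi_4$. The $\beta$-chain of Fermi, Pasta, and Ulam is the FPU case with $\psi_2=0$.

The $\beta$-chain has two basic localized oscillations: the Sievers–Takeno mode [3], which is centered at a site, and the Page mode [5], which is centered at a bond. Since [7] it has been an accepted numerical fact that the first is unstable and the second is stable, whatever their amplitude. See also [14] and the survey [16].

To our knowledge, every existing proof of stability for breathers of (1.1) uses either a limiting regime or a computer. Weakly coupled oscillators are treated in [8,10,17,18], and small solutions in the Schrödinger limit in [22]. For FPU chains, stability of the Page mode and instability of the Sievers–Takeno mode were obtained in [20] for strongly localized solutions, starting from a homogeneous potential. Related existence results are given in [24], and in [13] for small amplitudes. Computer-assisted proofs of stability or instability for a finite list of parameter values can be found in [21]. Variational methods produce breathers in much greater generality [12,15], but they have not led to results on stability.

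We show here that a suitable variational principle selects stable breathers automatically. The potentials are restricted as follows.

**Condition 1.1.** *The function $W$ is of class $C^2$, even, and convex, with $W(0)=0$. Its anharmonic part $R(x)=W(x)-\frac12W''(0)[x,x]$ is not identically zero, and there exists $\gamma>2$ such that $R''(x)[x,x]\ge(\gamma-1)R'(x)x\ge0$ for all $x$.*

This covers the two chains above and their analogues on any periodic lattice, with scalar or vector displacements. Unequal masses can be absorbed by scaling the coordinates.

A *breather* is a pair $(\omega,q)$, where $\omega>0$, and where $q:\mathbb R\to\mathcal H$ is a nonzero solution of (1.1) that satisfies $q(t+\pi)=-q(t)$. Its energy and its action are
$$
E=\tfrac12\omega^2\|\dot q\|^2+V(q),\qquad I=\frac\omega\pi\int_0^\pi\|\dot q\|^2\,dt .\tag{1.3}
$$
So $2\pi I$ is the usual integral $\oint p\,dq$. A *ground state* is a breather that has the least action among all breathers of the same energy.

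Let $\Phi(t)$ be the time-$t$ map on $\mathcal H^2$ for the linearized equation $\omega^2\ddot v=-V''(q)v$. The breather is called *spectrally stable* if the spectrum of $\Phi(2\pi)$ lies on the unit circle. The top of the phonon band is $\omega_0=\|V''(0)\|^{1/2}$.

**Theorem 1.2.** *Assume Condition 1.1. There exists a finite $E_*\ge0$ such that (1.1) has a ground state of energy $E$ for every $E>E_*$. Every ground state of energy $E>E_*$ has frequency $\omega>\omega_0$, decays exponentially in $|j|$, and is spectrally stable. More precisely, $\|\Phi(2\pi)^n\|\le C(1+|n|)^3$ for all $n\in\mathbb Z$.*

A formula for $E_*$ is given in (3.4). Energy thresholds are a familiar feature of breathers in dimensions $d\ge2$; see [9].

**Remark 1.** It matters that we fix the energy and not the frequency: hard breathers are observed to be unstable where their energy decreases with $\omega$ [19]. Evenness appears to be essential too. For convex potentials with a cubic term, the computations in [14] indicate oscillatory instabilities of the Page mode.

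For the chains (1.2) we can identify the ground states. Call $q$ *site-centered* if $q_{-j}=q_j$ for all $j$, and *bond-centered* if $q_{1-j}=-q_j$ for all $j$. Call $q$ *staggered* if it is even in $t$, and if each function $(-1)^jq_j$ is positive with a negative second derivative for $|t|<\pi/2$.

**Theorem 1.3.** *In both the FPU case and the KG case, Theorem 1.2 holds with $E_*=0$. Up to a translation in $j$ and $t$, every ground state is staggered, and it is bond-centered in the FPU case and site-centered in the KG case.*

**Theorem 1.4.** *Consider the breathers of (1.2) that are even in $t$, and that are site-centered in the FPU case or bond-centered in the KG case. For every $E>0$, there is one of least action among those of energy $E$. Every such minimizer has a strictly larger action than the ground states of energy $E$. It is staggered up to a sign, it decays exponentially, and $\Phi(2\pi)$ has a real eigenvalue larger than $1$. Breathers of this symmetry with the last three properties also exist for every frequency $\omega>\omega_0$.*

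For the $\beta$-chain, these theorems give a stable Page mode and an unstable Sievers–Takeno mode at each energy $E>0$.

**Remark 2.** Each of the two modes is specified here as a minimizer of the action in its symmetry class. The theorems apply to all minimizers. We do not prove that a minimizer is unique, or that the frequencies of the ground states fill the interval $(\omega_0,\infty)$. Nor do we claim nonlinear stability.

The closest relative of Theorem 1.2 is a finite-dimensional result of Dell'Antonio, D'Onofrio, and Ekeland [6]: a compact, strictly convex, centrally symmetric energy surface carries an elliptic closed orbit. The idea of combining convexity with a minimization over antiperiodic loops is taken from there. It is related to Krein's central stability zone [1]. On an infinite lattice the energy surface is not compact. In addition, $\Phi(2\pi)$ has continuous spectrum, which for the $\beta$-chain contains the point $1$. So instead of counting Floquet multipliers, we construct a nonnegative quadratic form that is invariant under the half-period map. No second conserved quantity is needed, in contrast to the variational theory for discrete Schrödinger equations [11].

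The symmetry in Theorem 1.3 comes from taking absolute values in Fourier space and analyzing the case of equality, a method developed for elliptic equations in [23,25]. For Theorem 1.4 we translate the breather by a fraction of a lattice spacing. The Lagrangian then varies exactly like a cosine, whose sign we determine from a rearrangement inequality on the circle [4].

Section 2 contains a criterion for stability and one for instability. In Section 3 we construct ground states and prove Theorem 1.2. Theorems 1.3 and 1.4 are proved in Section 4, the latter based on a lemma whose proof is given in Section 5.

## 2. The linearized flow

In this section we relate the spectrum of $\Phi(2\pi)$ to the second variation of the action. Condition 1.1 is assumed from now on.

### 2.1. Notation

Let $X$ be the Hilbert space of all $q\in H^1_{\rm loc}(\mathbb R,\mathcal H)$ that satisfy $q(t+\pi)=-q(t)$, with $\|q\|_X^2=\frac1\pi\int_0^\pi\|\dot q\|^2dt$. Such a function has only odd harmonics, and $2|q_j(t)|\le\int_0^\pi|\dot q_j|$. Thus
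$$
\frac1\pi\int_0^\pi\|q\|^2dt\le\|q\|_X^2,\qquad \sum_j\sup_t|q_j(t)|^2\le\frac{\pi^2}4\|q\|_X^2 .\tag{2.1}
$$
For a function $f$ on $(\mathbb R^m)^\Lambda$ we write
$$
[f](q)=\frac1\pi\int_0^\pi\sum_jf\bigl(q_{j+\Lambda}(t)\bigr)\,dt .
$$
Since $W''$ is uniformly continuous on bounded sets, $V$ is of class $C^2$ on $\mathcal H$, and $[W]$ is of class $C^2$ on $X$. Given $E>0$, define
$$
L_\omega(q)=\tfrac12\omega^2\|q\|_X^2-[W](q),\qquad F(\omega,q)=\frac{E+L_\omega(q)}{\omega}.\tag{2.2}
$$
As $V$ is even, the nonzero critical points of $L_\omega$ on $X$ are the breathers of frequency $\omega$. Furthermore,
$$
\omega^2\partial_\omega F=\tfrac12\omega^2\|q\|_X^2+[W](q)-E .\tag{2.3}
$$
So the critical points of $F$ with $q\ne0$ are the breathers of energy $E$, and $F=I$ at these points.

Fix such a breather. The linearized equation is
$$
\ddot v=-A(t)v,\qquad A(t)=\omega^{-2}V''(q(t)).\tag{2.4}
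$$
Convexity gives $A(t)\ge0$, and evenness gives $A(t+\pi)=A(t)$. Hence $\Phi(2\pi)=M^2$, where $M=\Phi(\pi)$. The maps $\Phi(t)$ act on pairs $(v,\dot v)$ and preserve the symplectic form
$$
\Omega\bigl((v,\nu),(v',\nu')\bigr)=\langle\nu,v'\rangle-\langle v,\nu'\rangle .
$$
Differentiating (2.2) twice and using the critical point equations, we find that the Hessian of $F$ in the direction $(\tau\omega,w)\in\mathbb R\times X$ is $\frac\omega\pi B(\tau,w)$, where
$$
B(\tau,w)=\int_0^\pi\Bigl(\|\dot w+\tau\dot q\|^2-\langle w,Aw\rangle-2\tau\langle\ddot q,w\rangle\Bigr)dt .\tag{2.5}
$$
We say that a quadratic form has index at most one if it is not negative definite on any two-dimensional subspace.

### 2.2. An invariant quadratic form

A nonzero function in $X$ is not a polynomial in $t$. So after a time translation, which only conjugates $M$, we may assume that $\dddot q(0)\ne0$. Define
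$$
e=\bigl(\dot q(0),\ddot q(0)\bigr),\qquad Z=\{x\in\mathcal H^2:\Omega(x,e)=0\}.
$$
Since $\dot q$ solves (2.4), we have $e\neq0$ and $Me=-e$. Thus $MZ=Z$. The hyperplane $Z$ is the tangent space of the energy surface.

**Proposition 2.1.** *If $B$ has index at most one, then $\Omega(x,Mx)\ge0$ for all $x\in Z$.*

**Proof.** Let $x\in Z$ and $\tau\in\mathbb R$. Denote by $v$ the solution of (2.4) with initial condition $x$, and set
$$
y=v-\tau t\dot q,\qquad \eta=\dot v-\tau t\ddot q .
$$
We have $\dddot q=-A\dot q$, and the constant $\langle\dot v,\dot q\rangle-\langle v,\ddot q\rangle=\Omega(x,e)$ is zero. It follows that
$$
\dot y=\eta-\tau\dot q,\qquad \dot\eta=-Ay-\tau\ddot q,\qquad \langle\eta,\dot q\rangle=\langle y,\ddot q\rangle .\tag{2.6}
$$
Let $\bar y=\frac12(y(0)+y(\pi))$. The function $w=y-\bar y$ on $[0,\pi]$ satisfies $w(\pi)=-w(0)$, so it defines an element of $X$. It depends linearly on $(x,\tau)$. By (2.6),
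$$
\begin{aligned}
\frac d{dt}\langle\eta,y-2\bar y\rangle
&=\|\eta\|^2-\langle Ay,y-2\bar y\rangle-2\tau\langle\ddot q,y-\bar y\rangle\\
&=\|\dot w+\tau\dot q\|^2-\langle w,Aw\rangle-2\tau\langle\ddot q,w\rangle+\langle\bar y,A\bar y\rangle .
\end{aligned}
$$
The pair $(y,\eta)$ equals $x$ at time $0$, and $Mx+\pi\tau e$ at time $\pi$. So the integral of the left hand side over $[0,\pi]$ is
$$
\langle\eta(0),y(\pi)\rangle-\langle y(0),\eta(\pi)\rangle=\Omega(x,Mx+\pi\tau e)=\Omega(x,Mx).
$$
This proves the identity
$$
B(\tau,w)=\Omega(x,Mx)-\int_0^\pi\langle\bar y,A(t)\bar y\rangle\,dt .\tag{2.7}
$$

The integral in (2.7) is nonnegative. If $x=0$ and $\tau\ne0$, then it is positive, since $\bar y=\frac12\pi\tau\dot q(0)$ and $A(0)\dot q(0)=-\dddot q(0)\ne0$. Suppose now that $\Omega(x_0,Mx_0)<0$ for some $x_0\in Z$. Taking $x=ax_0$, we see that (2.7) is negative for all $(a,\tau)\ne(0,0)$. Then $B$ is negative definite on a two-dimensional subspace, contrary to our assumption. **QED**

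**Corollary 2.2.** *If $B$ has index at most one, then $\|M^n\|\le C(1+|n|)^3$ for all $n\in\mathbb Z$. In particular, the breather is spectrally stable.*

**Proof.** The bilinear form
$$
b(x',x)=\Omega(x',Mx)+\Omega(x,Mx')=\Omega\bigl(x',(M-M^{-1})x\bigr)
$$
is symmetric and $M$-invariant. By Proposition 2.1 it is nonnegative on $Z$. So for $x,x'\in Z$, the Cauchy–Schwarz inequality yields
$$
\bigl|\Omega\bigl(x',M^{n+1}x-M^{n-1}x\bigr)\bigr|\le b(x',x')^{1/2}b(x,x)^{1/2}\le2\|M\|\,\|x'\|\,\|x\| .\tag{2.8}
$$
As $x'$ ranges over the unit vectors in $Z$, the functionals $\Omega(x',\cdot)$ range over the inner products with all unit vectors orthogonal to $e$. Write $M^nx=x_n+a_ne$ with $x_n\perp e$. Then (2.8) says that $\|x_{n+1}-x_{n-1}\|\le2\|M\|\|x\|$. Thus $\|x_n\|\le C(1+|n|)\|x\|$.

From $Me=-e$ we get $|a_{n+1}+a_n|\le C\|x_n\|$, and hence $\|M^nx\|\le C(1+|n|)^2\|x\|$ on $Z$. Finally, $Mx+x$ belongs to $Z$ for every $x\in\mathcal H^2$. So $\|M^{n+1}+M^n\|\le C(1+|n|)^2$, and the stated bound follows by summation. It implies that both $M$ and $M^{-1}$ have spectral radius at most $1$. **QED**

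**Remark 3.** Let $\omega\mapsto q_\omega\in X$ be a $C^1$ family of breathers, with energies $E(\omega)$. By differentiating (2.3) and the equation $\partial_qF=0$ along the family, we see that $(1,\partial_\omega q_\omega)$ is orthogonal to $\{0\}\times X$ for the Hessian of $F$, and that the Hessian takes the value $\omega^{-2}E'(\omega)$ on this vector. So $q_\omega$ is spectrally stable whenever $L_\omega''(q_\omega)$ has index at most one and $E'(\omega)\ge0$. This is a rigorous version of the stability half of the energy criterion proposed in [19].

### 2.3. Real spectrum

The next proposition is a Floquet analogue of a standard instability argument for standing waves of Schrödinger equations; see e.g. [2]. Here $A$ can be any continuous family of bounded self-adjoint operators on a real Hilbert space, with $A(-t)=A(t)=A(t+\pi)$. Again $M$ denotes the time-$\pi$ map for $\ddot v=-Av$. Define
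$$
Q(w)=\int_0^{\pi/2}\bigl(\|\dot w\|^2-\langle w,Aw\rangle\bigr)dt .\tag{2.9}
$$

**Proposition 2.3.** *Assume that*

(a) *there exists $c>0$ such that $Q(w)\ge c\int_0^{\pi/2}\|\dot w\|^2dt$ whenever $w(0)=0$;*

(b) *$Q(w)<0$ for some $w$ with $w(\pi/2)=0$.*

*Then the spectrum of $M$ contains a real number less than $-1$.*

**Proof.** Since $\Phi(\pi/2)$ is invertible and symplectic, we can write
$$
\Phi(\pi/2)=\begin{bmatrix}\mathsf C&\mathsf S\\ \dot{\mathsf C}&\dot{\mathsf S}\end{bmatrix},\qquad
\Phi(\pi/2)^{-1}=\begin{bmatrix}\dot{\mathsf S}^*&-\mathsf S^*\\ -\dot{\mathsf C}^*&\mathsf C^*\end{bmatrix}.
$$
In particular, $\dot{\mathsf S}^*\mathsf C-\mathsf S^*\dot{\mathsf C}=1$, and the operators $\dot{\mathsf S}^*\mathsf S$ and $\mathsf C\mathsf S^*$ are self-adjoint.

By (a) and the Lax–Milgram theorem, there is a unique solution $v$ with prescribed values at $0$ and $\pi/2$, and it minimizes $Q$ among all functions with these values. Hence $\mathsf S$ is invertible. Consider the self-adjoint operators $K_-=\dot{\mathsf S}^*\mathsf S$ and $K_+=\mathsf S^{-1}\mathsf C$.

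For any solution $v$ we have $Q(v)=\langle v,\dot v\rangle\big|_0^{\pi/2}$. The solution with initial condition $(0,x)$ has $Q(v)=\langle x,K_-x\rangle$. By (a), this is at least $\frac{2c}\pi\|\mathsf Sx\|^2$. So $K_-$ is positive and invertible. The solution with $v(0)=x$ and $v(\pi/2)=0$ has $\dot v(0)=-K_+x$, and thus $Q(v)=\langle x,K_+x\rangle$. By (b), this is negative for some $x$. It follows that $\dot{\mathsf S}^*\mathsf C=K_-K_+$, being similar to $K_-^{1/2}K_+K_-^{1/2}$, has a spectral value $\theta<0$.

Let $\Theta=\operatorname{diag}(1,-1)$. The symmetry $A(\pi-t)=A(t)$ implies $M=\Theta\,\Phi(\pi/2)^{-1}\Theta\,\Phi(\pi/2)$. Consequently, $M^{-1}=\Theta M\Theta$, and $M+M^{-1}$ is block diagonal, with first block
$$
2\bigl(\dot{\mathsf S}^*\mathsf C+\mathsf S^*\dot{\mathsf C}\bigr)=4K_-K_+-2 .
$$
By the spectral mapping theorem, $M$ has a spectral value $\lambda$ with $\lambda+\lambda^{-1}=4\theta-2<-2$. Since $M^{-1}$ is similar to $M$, the number $\lambda^{-1}$ is a spectral value too. Both are real, and one of them is less than $-1$. **QED**

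## 3. Existence of ground states

We obtain ground states by minimizing $F$ on a hypersurface of Nehari type, so that the bound on the index is automatic. For the use of such constraints on lattices at a fixed frequency, see [15].

### 3.1. The constraint

Let $R_1(x)=R'(x)x$ and $P=\frac12R_1-R$. Condition 1.1 says that $R_1'(x)x\ge\gamma R_1(x)\ge0$. Therefore $\lambda^{-\gamma}R_1(\lambda x)$ and $P(\lambda x)$ are nondecreasing functions of $\lambda>0$. From $R(x)=\int_0^1R_1(\lambda x)\lambda^{-1}d\lambda$ we get $0\le R\le R_1/\gamma$, and thus
$$
P\ge\Bigl(\frac12-\frac1\gamma\Bigr)R_1\ge0 .\tag{3.1}
$$
With $W_2=W-R$, define
$$
D_\omega(q)=\omega^2\|q\|_X^2-2[W_2](q),\qquad G(\omega,q)=L_\omega'(q)q=D_\omega(q)-[R_1](q).\tag{3.2}
$$
Then $L_\omega=\frac12G+[P]$. By (2.1) we also have $D_\omega(q)\ge(\omega^2-\omega_0^2)\|q\|_X^2$. Let
$$
\mathcal N=\{(\omega,q):\ \omega>\omega_0,\ q\in X\setminus\{0\},\ G(\omega,q)=0\}.
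$$

Suppose that $\omega>\omega_0$ and $[R_1](q)>0$. As $\lambda$ goes from $0$ to $\infty$, so does $\lambda^{-2}[R_1](\lambda q)$, and it increases strictly where it is positive. So there is exactly one $\lambda>0$ with $(\omega,\lambda q)\in\mathcal N$. This value maximizes $L_\omega(\lambda q)$, and it satisfies $\lambda\le1$ if $G(\omega,q)\le0$. In particular, $\mathcal N$ is not empty, since $R\not\equiv0$. On $\mathcal N$ we have
$$
L_\omega(q)=[P](q)>0,\qquad L_\omega(q)\ge\tfrac12\omega^2-C_0,\tag{3.3}
$$
where $C_0$ is the supremum of $[W]$ on the unit sphere of $X$. Define
$$
E_*=\inf_{(\omega,q)\in\mathcal N}\frac{\omega_0L_\omega(q)}{\omega-\omega_0}.\tag{3.4}
$$

In the following, $Y$ is either $X$, or the subspace fixed by a finite group of linear isometries of $X$ that preserve $[W]$. The gradient of $L_\omega$ at a point of $Y$ lies in $Y$. So critical points in $Y$ are critical points in $X$. Denote by $I_E(Y)$ the infimum of $F$ on $\mathcal N_Y=\mathcal N\cap(\mathbb R\times Y)$. Notice that $E>E_*$ is equivalent to $\omega_0I_E(X)<E$.

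**Proposition 3.1.** *Assume that $\omega_0I_E(Y)<E$, and that the infimum $I_E(Y)$ is attained. Then the minimizers of $F$ on $\mathcal N_Y$ are precisely the breathers of least action among those of energy $E$ in $Y$. If $Y=X$, then the form $B$ has index at most one at each minimizer.*

**Proof.** On $\mathcal N$ we have $\partial_qG(\omega,q)q\le(2-\gamma)D_\omega(q)<0$. So $\mathcal N_Y$ is a $C^1$ hypersurface in $\mathbb R\times Y$, and at a minimizer, $F'$ is a multiple of $G'$ on $\mathbb R\times Y$. Evaluating on the vector $(0,q)$ shows that the multiplier is zero. Thus a minimizer is a breather of energy $E$ and action $I_E(Y)$. The Hessian of $F$ at this critical point is nonnegative on the tangent hyperplane of $\mathcal N_Y$, which proves the last claim.

Any breather of energy $E$ in $Y$ satisfies $G=0$. If its frequency exceeds $\omega_0$, then it belongs to $\mathcal N_Y$, and its action is the value of $F$. Otherwise its action is $(E+[P](q))/\omega\ge E/\omega_0>I_E(Y)$. **QED**

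### 3.2. Minimizers

**Proposition 3.2.** *If $E>E_*$, then $I_E=I_E(X)$ is attained.*

**Proof.** Let $(\omega_n,q^n)$ be a minimizing sequence. By (3.3), the sequence $\omega_n$ is bounded, and we may assume that it converges to some $\omega$. Since $\omega_nF(\omega_n,q^n)\ge E$, we have $\omega I_E\ge E>\omega_0I_E$. So $\omega>\omega_0$. Furthermore, $[P](q^n)\to\omega I_E-E$. By (3.1) and the inequality
$$
(\omega_n^2-\omega_0^2)\|q^n\|_X^2\le[R_1](q^n),\tag{3.5}
$$
the sequence $q^n$ is bounded in $X$.

From (3.5) and (2.1) we also get $[R_1](q^n)\ge c\,[\,|\cdot|^2\,](q^n)$ for some $c>0$ independent of $n$. Hence one of the nonzero vectors $x=q^n_{j+\Lambda}(t)$ satisfies $R_1(x)\ge c|x|^2$. As $R_1(x)=o(|x|^2)$ near the origin, this implies a lower bound $R_1(x)\ge c'>0$. After translating $q^n$, we may assume that it holds at $j=0$ and $t=0$. Pass to a subsequence such that $q^n\to q$ weakly in $X$. Each component converges uniformly in $t$. So $[R_1](q)>0$ and $[P](q)>0$.

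Choose $r_n\to\infty$ so slowly that $\sum_{|j|\le2r_n}\sup_t|q^n_j-q_j|^2\to0$. Let $y^n$ be equal to $q^n$ for $|j|>r_n$, and zero elsewhere. Then
$$
[f](q^n)=[f](q)+[f](y^n)+o(1),\qquad f\in\{W_2,R_1,P\}.
$$
Indeed, each of these functions satisfies $f(0)=0$ and $|f'(x)|\le C|x|$ on bounded sets. The blocks $j+\Lambda$ inside the ball of radius $r_n$ contribute $[f](q)+o(1)$ to $[f](q^n)$. Those outside contribute equally to $[f](q^n)$ and $[f](y^n)$. The remaining blocks lie in the shell $r_n/2\le|j|\le2r_n$, where the $\ell^2$ norm of $q^n$ tends to zero uniformly in $t$.

In addition, $\|q^n\|_X^2\ge\|q\|_X^2+\|y^n\|_X^2+o(1)$, since $q^n-y^n$ is orthogonal to $y^n$ and converges weakly to $q$. Altogether,
$$
G(\omega,q)+G(\omega_n,y^n)\le o(1),\qquad [P](q)+[P](y^n)\to\omega I_E-E .\tag{3.6}
$$

Suppose that $G(\omega,q)>0$. Then $G(\omega_n,y^n)<0$ for large $n$, so $(\omega_n,\lambda_ny^n)\in\mathcal N$ for some $\lambda_n\le1$. This gives $\omega_nI_E\le E+[P](y^n)$, which contradicts (3.6) because $[P](q)>0$. Thus $G(\omega,q)\le0$, and $(\omega,\lambda q)\in\mathcal N$ for some $\lambda\le1$. By (3.6),
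$$
\omega F(\omega,\lambda q)\le E+[P](q)\le\omega I_E .
$$
So $(\omega,\lambda q)$ is a minimizer. **QED**

**Proposition 3.3.** *Every breather with $\omega>\omega_0$ decays exponentially in $|j|$, uniformly in $t$.*

**Proof.** Write $V'(q(t))=H(t)q(t)$, with $H(t)=\int_0^1V''(\lambda q(t))\,d\lambda$. This is a bounded band matrix, and the entries of $H(t)-V''(0)$ tend to zero at infinity, uniformly in $t$. Let $3\varepsilon=\omega^2-\omega_0^2$. Then there exist $C$ and $r$ such that
$$
\langle z,H(t)z\rangle\le(\omega_0^2+\varepsilon)\|z\|^2+C\sum_{|j|\le r}|z_j|^2,\qquad z\in\mathcal H .
$$
Let $\rho$ be multiplication by $\exp(\kappa\min(|j|,N))$. If $\kappa>0$ is small enough, then $\|\rho H(t)\rho^{-1}-H(t)\|\le\varepsilon$ for all $N$ and $t$. Multiply (1.1) by $\rho^2q$ and integrate. For $z=\rho q$ we obtain, using (2.1),
$$
\omega^2\|z\|_X^2=\frac1\pi\int_0^\pi\langle z,\rho H\rho^{-1}z\rangle\,dt\le(\omega_0^2+2\varepsilon)\|z\|_X^2+C',
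$$
with $C'$ independent of $N$. Thus $\|\rho q\|_X$ stays bounded as $N\to\infty$, and the claim follows from (2.1). **QED**

**Proof of Theorem 1.2.** Let $E>E_*$. By Propositions 3.1 and 3.2, ground states of energy $E$ exist. Each of them belongs to $\mathcal N$, and its form $B$ has index at most one. The remaining assertions follow from Proposition 3.3 and Corollary 2.2. **QED**

## 4. Quartic chains

We now restrict to the equation (1.2), in the FPU case or the KG case. After scaling $q$, we may assume that the nonzero quartic coefficient is $1$.

### 4.1. Fourier variables

In terms of $u_j=(-1)^jq_j$, the potential is $\sum_j\phi(u_j+u_{j+1})+\psi(u_j)$, and (1.2) becomes
$$
-\omega^2\ddot u_j=\phi'(u_j+u_{j+1})+\phi'(u_{j-1}+u_j)+\psi'(u_j).\tag{4.1}
$$
Set $s_j=u_{j-1}+u_j$ in the FPU case, and $s_j=u_j$ in the KG case. Each of $q$, $u$, $s$ determines the other two. We expand
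$$
s_j(t)=\sum_{n\ \rm odd}s_{j,n}e^{int},\qquad \hat s_n(k)=\sum_js_{j,n}e^{-ijk},
$$
and similarly for $u$. Assume that $\omega^2>\omega_0^2=\psi_2+4\phi_2$. With $a(k)=4\cos^2(k/2)$ we have
$$
D_\omega(q)=\sum_n\frac1{2\pi}\int_{-\pi}^\pi h_n|\hat s_n|^2dk,\qquad
h_n=\begin{cases}(\omega^2n^2-\psi_2)/a-\phi_2&\text{(FPU)},\\ \omega^2n^2-\psi_2-\phi_2a&\text{(KG)}.\end{cases}\tag{4.2}
$$
In both cases $h_n$ is positive, even, and strictly increasing on $[0,\pi)$. A real function $s$ with odd harmonics comes from some $q\in X$ if and only if the sum in (4.2) is finite. The quartic term is $[R]=\frac14\Psi$, where
$$
\Psi(q)=\frac1\pi\int_0^\pi\sum_js_j^4\,dt=\sum_{n_1+\dots+n_4=0}\ \sum_js_{j,n_1}s_{j,n_2}s_{j,n_3}s_{j,n_4}.\tag{4.3}
$$
This sum and similar ones below converge absolutely, since $\sum_n\|\hat s_n\|_{L^2}\le C\|q\|_X$. The equation (4.1) reads
$$
h_n\hat s_n=(2\pi)^{-2}\sum_{n_1+n_2+n_3=n}\hat s_{n_1}*\hat s_{n_2}*\hat s_{n_3},\tag{4.4}
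$$
with convolution on $\mathbb R/2\pi\mathbb Z$.

For $\sigma\in\{0,1\}$, let $X_\sigma$ be the space of all $q\in X$ that are even in $t$ and satisfy $s_{\sigma-j}=s_j$. The last condition means that $u$ is invariant under a reflection of the lattice. The space $X_1$ is the class considered in Theorem 1.4, while $X_0$ is, up to a translation, the symmetry class named in Theorem 1.3. Both are spaces $Y$ of the type allowed in Subsection 3.1.

The constraint $G=0$ is now $D_\omega=\Psi$, and every nonzero $q$ has a multiple that satisfies it. On $\mathcal N$, the functional $L_\omega$ agrees with the scale invariant quotient
$$
J_\omega(q)=\frac{D_\omega(q)^2}{4\Psi(q)} .\tag{4.5}
$$
We call $q$ *optimal in $Y$* (at frequency $\omega$) if it minimizes $J_\omega$ on $Y\setminus\{0\}$ and satisfies $D_\omega(q)=\Psi(q)$. Under this normalization $J_\omega'(q)=L_\omega'(q)$, so $q$ is a breather. By Proposition 3.3, its transforms $\hat s_n$ are real analytic. The following observation will be used repeatedly.

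**Remark 4.** Let $q$ be optimal in $Y$. If $\tilde q\in Y$ satisfies $D_\omega(\tilde q)\le D_\omega(q)$ and $\Psi(\tilde q)\ge\Psi(q)$, then both inequalities are equalities, and $\tilde q$ is optimal in $Y$ as well.

**Proposition 4.1.** *The infimum $\mu(\omega)$ of $J_\omega$ on $X_1\setminus\{0\}$ is $O\bigl((\omega-\omega_0)^{3/2}\bigr)$ as $\omega\downarrow\omega_0$. In particular, $E_*=0$.*

**Proof.** Let $\kappa=(\omega-\omega_0)^{1/2}$, and take
$$
s_j(t)=\frac{\sin\bigl(\kappa(j-\frac12)\bigr)}{j-\frac12}\cos t .
$$
Then $|\hat s_{\pm1}|$ is $\pi/2$ times the indicator function of $[-\kappa,\kappa]$. On this interval $h_{\pm1}=O(\kappa^2)$, so $D_\omega=O(\kappa^3)$. The sites $|j|\le1/\kappa$ show that $\Psi\ge c\kappa^3$. Thus $J_\omega=O(\kappa^3)$. The second claim follows from (3.4). **QED**

### 4.2. Shape and symmetry

**Proposition 4.2.** *If $q$ is optimal in $X_\sigma$, then $q$ or $-q$ is staggered.*

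**Proof.** A function in $X_\sigma$ vanishes at $t=\pi/2$ and is determined by its values on $[0,\pi/2]$. On this interval define $\tilde u_j(t)=\int_t^{\pi/2}|\dot u_j|$. The corresponding $\tilde q$ belongs to $X_\sigma$ and has the same norm as $q$. Since $\tilde u_j\ge|u_j|$, Remark 4 applies. So $\tilde u$ solves (4.1). Moreover, equality in $D_\omega$ and $\phi_2>0$ imply
$$
\tilde u_j+\tilde u_{j+1}=|u_j+u_{j+1}|\qquad\text{on }[0,\pi/2].\tag{4.6}
$$

If one component $\tilde u_j$ vanished identically, then by (4.1) so would its neighbors, and hence all components. Thus each $\tilde u_j$ is nonzero, nonnegative, nonincreasing, and by (4.1) concave. So it is positive on $[0,\pi/2)$, and by (4.1) its second derivative is negative there. Now (4.6) shows that $|u_j|=\tilde u_j$, and that neighboring components of $u$ have the same sign. Hence $u=\pm\tilde u$. **QED**

**Proposition 4.3.** *Every ground state has a translate in $X_0$.*

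**Proof.** By Propositions 3.1, 3.2, and 4.1, a ground state $q$ is optimal in $X$ at its own frequency.

We first show that each $|\hat s_n|$ is an even function of $k$. Replace all coefficients $u_{j,n}$ by their absolute values. This preserves the norm in $X$, does not increase $D_\omega$, and by (4.3) does not decrease $\Psi$. By Remark 4,
$$
|u_{j,n}+u_{j+1,n}|=|u_{j,n}|+|u_{j+1,n}|,\tag{4.7}
$$
and the new function solves (4.1). In the $n$-th harmonic of that equation, all terms on the right hand side are nonnegative. So $\omega^2n^2|u_{j,n}|\ge\phi_2(|u_{j-1,n}|+|u_{j+1,n}|)$. For fixed $n$, the numbers $u_{j,n}$ are therefore all zero or all nonzero. In the second case they have a common phase by (4.7). Thus $j\mapsto s_{j,n}$ is a constant multiple of a real sequence, and $|\hat s_n|$ is even.

Next, replace each $\hat s_n$ by $|\hat s_n|$. This defines a real function with the same value of $D_\omega$. It does not decrease
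$$
\Psi=(2\pi)^{-3}\sum_{n_1,n_2,n_3}\iiint\hat s_{n_1}(k_1)\hat s_{n_2}(k_2)\hat s_{n_3}(k_3)\,\overline{\hat s_{n_1+n_2+n_3}(k_1+k_2+k_3)}\;dk_1dk_2dk_3 .\tag{4.8}
$$
By Remark 4, every integrand in (4.8) is nonnegative, and the functions $|\hat s_n|$ satisfy (4.4).

Let $O$ be the set of all $n$ with $\hat s_n\not\equiv0$. It is a nonempty symmetric set of odd integers, and (4.4) for $|\hat s_n|$ shows that $O+O+O\subset O$. Hence $O+O$ is a subgroup $2p\mathbb Z$ with $p\ge1$, and $O$ is the set of odd multiples of $p$. The function $t\mapsto q(t/p)$ is then a breather with frequency $p\omega$, energy $E$, and action $I/p$. So $p=1$.

By analyticity, the phases $\chi_n=\hat s_n/|\hat s_n|$ are now defined almost everywhere, for every odd $n$. They satisfy
$$
\chi_{n_1}(k_1)\chi_{n_2}(k_2)\chi_{n_3}(k_3)=\chi_{n_1+n_2+n_3}(k_1+k_2+k_3)\qquad\text{a.e.}\tag{4.9}
$$
The choice $(n_1,n_2,n_3)=(1,1,-1)$ shows that almost every translate of $\chi_1$ is a multiple of $\chi_1$. So $\chi_1$ has only one nonzero Fourier coefficient. After translating $q$ in $j$ and $t$, we have $\chi_1=1$. Then (4.9) with $n_2=n_3=1$ gives $\chi_n=1$ for all $n>0$, by induction. The same holds for $n<0$, since $\hat s_{-n}(-k)=\overline{\hat s_n(k)}$.

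Thus $\hat s_n(k)=|\hat s_n(k)|$. This is even in $k$ by the first step, and hence also even in $n$. So $s$ is even in $j$ and in $t$. **QED**

**Proof of Theorem 1.3.** We have $E_*=0$ by Proposition 4.1. By Proposition 4.3, a ground state has a translate that is optimal in $X_0$. Now apply Proposition 4.2. A change of sign is a translation by $\pi$ in time. **QED**

### 4.3. Instability

For $q\in X_1$ we center the Fourier transform at $j=\frac12$, by setting $g_n(k)=e^{ik/2}\hat s_n(k)$. These functions are real, and
$$
g_{-n}=g_n,\qquad g_n(-k)=g_n(k),\qquad g_n(k+2\pi)=-g_n(k).\tag{4.10}
$$
The following lemma is proved in Section 5.

**Lemma 4.4.** *For every $\omega>\omega_0$ there exists a function $q$ that is optimal in $X_1$. For any such $q$, each $g_n$ either vanishes identically or has no zero in $(-\pi,\pi)$. Furthermore, $g_{n_1}(k_1)\cdots g_{n_4}(k_4)\ge0$ whenever $n_1+\dots+n_4=0$ and $|k_1|,\dots,|k_4|<\pi$.*

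Let $q$ be optimal in $X_1$. We work in the variables $u$, where $A(t)$ is a tridiagonal matrix with positive entries on its three diagonals. It satisfies $A(-t)=A(t)=A(t+\pi)$, and it commutes with the lattice reflection that fixes $u$. Let $\mathcal H_-$ be the subspace of all sequences that are odd under this reflection. The next two propositions verify the hypotheses of Proposition 2.3 on $\mathcal H_-$.

**Proposition 4.5.** *Hypothesis* (a) *holds on $\mathcal H_-$.*

**Proof.** On $L^2([0,\pi/2],\mathcal H)$ consider the operator $(Uf)(t)=\int_0^tf$, which has norm $1$. With $\mathcal K=U^*AU$ we have $Q(Uf)=\|f\|^2-\langle f,\mathcal Kf\rangle$. The kernel of $\mathcal K$, as a function of $z=(i,t)$ and $z'=(j,t')$, is
$$
\mathcal K(z,z')=\int_{\max(t,t')}^{\pi/2}A_{ij}(r)\,dr .
$$
It is positive if $|i-j|\le1$ and $t,t'<\pi/2$, and zero otherwise.

By Proposition 4.2 we may assume that $f_0=-\ddot u$ is positive on $[0,\pi/2)$. From $\dot u(0)=0$, $A\dot u=-\dddot u$, and $\ddot u(\pi/2)=0$, we get $\mathcal Kf_0=f_0$. Therefore
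$$
\|f\|^2-\langle f,\mathcal Kf\rangle=\frac12\iint\mathcal K(z,z')f_0(z)f_0(z')\Bigl(\frac{f(z)}{f_0(z)}-\frac{f(z')}{f_0(z')}\Bigr)^2dz\,dz' ,
$$
where the integrals include sums over the sites. This is positive unless $f$ is a multiple of $f_0$. As $f_0$ is even under the reflection, the restriction of $\mathcal K$ to $\mathcal H_-$-valued functions has its spectrum in $[0,1]$ and no eigenvalue $1$.

Let $A_0=\omega^{-2}V''(0)$. Then $A(t)-A_0$ is a limit of finite matrices, uniformly in $t$. So $\mathcal K-U^*A_0U$ is compact, and the essential spectrum of $\mathcal K$ is bounded by $\omega_0^2/\omega^2<1$. It follows that the restriction of $\mathcal K$ has norm less than $1$. This is (a). **QED**

**Proposition 4.6.** *Hypothesis* (b) *holds on $\mathcal H_-$.*

**Proof.** For $\xi\in\mathbb R$, define $q^\xi$ by multiplying each $\hat u_n(k)$ by $e^{i\xi k}$, for $|k|<\pi$. This is a smooth curve in $X$, consisting of functions that are even in $t$. The reflection maps $u^\xi$ to $u^{-\xi}$. So $w=\partial_\xi u^\xi|_{\xi=0}$ takes values in $\mathcal H_-$ and vanishes at $t=\pi/2$.

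By (4.2), $D_\omega(q^\xi)$ does not depend on $\xi$. To compute $\Psi(q^\xi)$, notice that the transforms of $s^\xi$ are $e^{i(\xi-1/2)k}g_n(k)$ on $(-\pi,\pi)$. Let $g_n^0$ be equal to $g_n$ on this interval, and zero elsewhere on $\mathbb R$. Using convolution on the real line, set
$$
\mathcal G=(2\pi)^{-3}\sum_{n_1+\dots+n_4=0}g^0_{n_1}*g^0_{n_2}*g^0_{n_3}*g^0_{n_4}.
$$
This function is continuous and even, and it vanishes for $|k|\ge4\pi$. A convolution on $\mathbb R/2\pi\mathbb Z$ is the periodization of the corresponding convolution on $\mathbb R$. Thus (4.3) yields
$$
\Psi(q^\xi)=\sum_{l\in\mathbb Z}e^{2\pi il(\xi-1/2)}\mathcal G(2\pi l)=\mathcal G(0)-2\,\mathcal G(2\pi)\cos(2\pi\xi).\tag{4.11}
$$

By Lemma 4.4, every term in $\mathcal G(2\pi)$ is nonnegative, and the term with indices $(n,n,-n,-n)$ is positive if $g_n\not\equiv0$. So $\mathcal G(2\pi)>0$. Since $q$ is a critical point of $L_\omega=\frac12D_\omega-\frac14\Psi$, we conclude that
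$$
\frac{2\omega^2}\pi Q(w)=\frac{d^2}{d\xi^2}L_\omega(q^\xi)\Big|_{\xi=0}=-2\pi^2\,\mathcal G(2\pi)<0 .
$$
**QED**

**Proof of Theorem 1.4.** Let $\omega>\omega_0$, and let $q$ be optimal in $X_1$. Such a breather exists by Lemma 4.4. It is staggered up to a sign and decays exponentially, by Propositions 4.2 and 3.3. By Propositions 4.5, 4.6, and 2.3, the spectrum of $M$ contains a real number $\lambda<-1$.

To see that $\lambda$ is an eigenvalue, we argue as in [21, Subsection 2.3]. Let $M_0$ be the time-$\pi$ map for $\ddot v=-A_0v$. Its spectrum lies on the unit circle, since $A_0\ge0$. The operators $A(t)-A_0$ are compact, so $M-M_0$ is compact by Duhamel's formula. By the analytic Fredholm theorem, the spectrum of $M$ outside the closed unit disk consists of isolated eigenvalues. Thus $\lambda^2>1$ is an eigenvalue of $\Phi(2\pi)=M^2$. This proves the last assertion of the theorem.

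Now fix $E>0$. The function $\mu^{1/2}$, with $\mu$ as in Proposition 4.1, is an infimum of affine functions of $\omega^2$. So it is concave in $\omega^2$, and $\mu$ is continuous on $(\omega_0,\infty)$. Consider the function $(E+\mu(\omega))/\omega$. By (3.3), it tends to infinity with $\omega$. By Proposition 4.1, it tends to $E/\omega_0$ as $\omega\downarrow\omega_0$, and it is smaller than $E/\omega_0$ near $\omega_0$. So it has a minimum on $(\omega_0,\infty)$. Together with Lemma 4.4, this shows that $I_E(X_1)$ is attained, and that $\omega_0I_E(X_1)<E$. By Proposition 3.1, breathers of least action among those of energy $E$ in $X_1$ exist, and each of them is optimal in $X_1$ at some frequency $\omega>\omega_0$. Hence they have the properties established above.

Finally, suppose that one of them is a ground state. By Proposition 4.3, the function $s$ is symmetric about an integer. It is also symmetric about $\frac12$. Then $s$ is periodic in $j$, which is impossible for a nonzero square summable sequence. So the action is strictly larger than that of a ground state. **QED**

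## 5. Rearrangement estimates

What remains to be proved is Lemma 4.4. In view of (4.10), we regard the functions $g_n$ as being defined on the circle $\Gamma=\mathbb R/4\pi\mathbb Z$. All convolutions in this section are taken on $\Gamma$.

A function on $\Gamma$ is called symmetric decreasing if it is even, and nonincreasing on $[0,2\pi]$. For real $f$, we denote by $f^\#$ the symmetric decreasing function that has the same distribution as $f$. A convolution of two symmetric decreasing functions is again symmetric decreasing. This is clear for indicator functions of centered arcs, and it follows in general by superposition.

We use the Riesz inequality on the circle, as proved by Baernstein [4]: *if $f_1,f_2,f_3$ are nonnegative bounded measurable functions on $\Gamma$, then*
$$
(f_1*f_2*f_3)(0)\le(f_1^\#*f_2^\#*f_3^\#)(0).\tag{5.1}
$$

**Proposition 5.1.** *For real functions $f_1,\dots,f_4\in L^2(\Gamma)$,*
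$$
(f_1*f_2*f_3*f_4)(0)\le(f_1^\#*f_2^\#*f_3^\#*f_4^\#)(0).\tag{5.2}
$$

**Proof.** By truncation it suffices to consider bounded functions. Adding a constant to one of them changes both sides of (5.2) by the same amount, so we may assume that they are nonnegative. Let $f=f_3*f_4$ and $b=f_1^\#*f_2^\#$. By (5.1), the left hand side of (5.2) is at most $\int bf^\#$. If $K$ is an arc centered at $0$, then (5.1) also gives
$$
\int_Kf^\#=\sup_{|K'|=|K|}\int_{K'}f_3*f_4\le\int_Kf_3^\#*f_4^\# ,
$$
where $K'$ ranges over measurable sets. Since $b$ is a superposition of indicator functions of such arcs, we get $\int bf^\#\le\int b\,(f_3^\#*f_4^\#)$. This is the right hand side of (5.2). **QED**

Let now $q\in X_1$. By (4.10), the functions $g_n$ and $-g_n$ have the same distribution on $\Gamma$. Moreover, for $\lambda\ge0$, the set $\{g_n>\lambda\}$ has the same measure as $\{|g_n|>\lambda\}\cap(-\pi,\pi)$. So the functions $g_n^\#$ again satisfy (4.10). On $(-\pi,\pi)$, the function $g_n^\#$ is the symmetric decreasing rearrangement of the restriction of $|g_n|$ to this interval. Denote by $q^\#$ and $s^\#$ the functions determined by the sequence $g_n^\#$.

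**Proposition 5.2.** *The function $q^\#$ belongs to $X_1$ and satisfies*
$$
D_\omega(q^\#)\le D_\omega(q),\qquad \Psi(q^\#)\ge\Psi(q),\qquad \sup_t|s_j^\#(t)|\le C\,|j-\tfrac12|^{-1/2}\|q\|_X .\tag{5.3}
$$
*The first inequality is strict unless $|g_n|=g_n^\#$ almost everywhere on $(-\pi,\pi)$, for all $n$.*

**Proof.** Recall that $h_n$ is strictly increasing in $|k|$. Among all subsets of $(-\pi,\pi)$ of a given measure, the integral of $h_n$ is therefore minimized by the centered interval, uniquely up to null sets. Applying this to the level sets of $g_n^2$ gives the first inequality and its case of equality. It also shows that $q^\#\in X_1$. The second inequality follows from Proposition 5.1, since (4.3) can be written as
$$
\Psi(q)=(4\pi)^{-3}\sum_{n_1+\dots+n_4=0}(g_{n_1}*g_{n_2}*g_{n_3}*g_{n_4})(0).\tag{5.4}
$$

For the third, let $x=|j-\frac12|$. We have $\bigl|\int_0^r\cos(kx)\,dk\bigr|\le\min(r,1/x)$ for all $r>0$. On $(0,\pi)$, the function $g_n^\#$ is a superposition of indicator functions of intervals $(0,r)$. So
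$$
\pi|s^\#_{j,n}|=\Bigl|\int_0^\pi g_n^\#(k)\cos(kx)\,dk\Bigr|\le\int_0^{1/x}g_n^\#\,dk\le x^{-1/2}\|g_n\|_{L^2(0,\pi)} .
$$
Summing over $n$ completes the proof. **QED**

**Proof of Lemma 4.4.** Choose a sequence in $X_1$ with $D_\omega=1$, along which $\Psi$ tends to its supremum under this constraint. The supremum is positive and finite. Apply the rearrangement $\#$ to each member. By (5.3), the new sequence satisfies $D_\omega\le1$, and $\Psi$ tends to the same limit. A subsequence converges weakly in $X_1$, with each component converging uniformly in $t$. By the last bound in (5.3), the terms $s_j^4$ are dominated by the summable sequence $C|j-\frac12|^{-2}$. So $\Psi$ passes to the limit. Since $D_\omega$ is weakly lower semicontinuous, the limit minimizes $J_\omega$, and a multiple of it is optimal in $X_1$.

Let now $q$ be any function that is optimal in $X_1$. By Remark 4, the first two inequalities in (5.3) are equalities. So each $|g_n|$ is nonincreasing on $[0,\pi]$. Being real analytic, $g_n$ either vanishes identically or has no zero in $(-\pi,\pi)$. In the second case, $g_n=\epsilon_ng_n^\#$ with $\epsilon_n=\pm1$.

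Consider indices with $n_1+\dots+n_4=0$ for which none of the functions $g_{n_i}$ vanishes identically. The convolution $g^\#_{n_1}*\dots*g^\#_{n_4}$ is continuous and symmetric decreasing, and it has mean zero. It is not identically zero, because each factor has a positive Fourier coefficient $\int_\Gamma g^\#_{n_i}(k)\cos(k/2)\,dk$. So its value at $0$ is positive. In (5.4), the corresponding term for $q$ is this value times $\epsilon_{n_1}\cdots\epsilon_{n_4}$. The equality $\Psi(q)=\Psi(q^\#)$ thus forces $\epsilon_{n_1}\cdots\epsilon_{n_4}=1$. This is the last assertion of the lemma. **QED**
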